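\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\newtheorem{Defi}[theo]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\BM}{{\rm BM}}
\newcommand{\cl}{{\rm cl}}

\title{On the weights of the Lawson homology\\ of smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We prove that the mixed Hodge structure of Friedlander and Mazur on the Lawson homology of a {\it smooth} projective variety need not be pure. In particular, there is a loop of $1$-cycles on a smooth projective fourfold, no nonzero multiple of which comes from families of cycles with smooth base. More generally, for any smooth variety $M$, the mixed Hodge structure $H^j(M,\Q(j))$ is a subquotient of the $j$-th rational homotopy group of the space of $1$-cycles on a smooth projective variety of dimension $j+3$.
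\end{abstract}

\section{Introduction}
Varieties are complex and quasi-projective, and all homology groups have rational coefficients. For a projective variety $X$, let $\mathcal{C}_r(X)$ be the disjoint union of the Chow varieties of effective $r$-cycles, and let $Z_r(X)$ be the topological group of all $r$-cycles. The Lawson homology of $X$ (see \cite{lawson}, \cite{friedlander}) is
$$L_rH_{2r+j}(X):=\pi_j(Z_r(X))\otimes\Q.$$
For $j=0$, this is the group of cycles modulo algebraic equivalence. For $j\geq1$, a family of cycles $\Sigma\rightarrow\mathcal{C}_r(X)$ induces a map
\begin{equation}\label{eqfamily}
H_j(\Sigma)\rightarrow L_rH_{2r+j}(X).
\end{equation}
The images of these maps, for $\Sigma$ projective and possibly singular, generate the right hand side. This is the origin of the following structure.

\begin{theo}\label{theoFM} (Friedlander--Mazur \cite{FM}) For $X$ projective, $L_rH_{2r+j}(X)$ is a filtered colimit of mixed Hodge structures, for which the maps (\ref{eqfamily}) are morphisms. Its Hodge types belong to the triangle
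$$\Delta_j:=\{(-a,-b),\ \ a\geq0,\ b\geq0,\ a+b\leq j\}.$$
\end{theo}

If $X$ is singular, weights different from $-j$ are easy to produce. For example, let $\Sigma$ be a nodal plane cubic. The fibers of $\Sigma\times\PP^1\rightarrow\Sigma$ give a loop of $1$-cycles whose class in $L_1H_3(\Sigma\times\PP^1)$ is nonzero of weight $0$. This class disappears in the smooth ambient variety $\PP^2\times\PP^1$. If $X$ is smooth, its homology is pure, but its Chow varieties are still very singular. The construction thus raises the following question, which to our knowledge has remained unanswered.

\begin{question}\label{qpure} Let $X$ be smooth and projective. Is $L_rH_{2r+j}(X)$ pure of weight $-j$? Equivalently, is it generated by the images of the maps (\ref{eqfamily}) with $\Sigma$ smooth?
\end{question}

The equivalence is explained in Proposition \ref{prosmooth}. The answer is yes whenever the cycle class map to $H_{2r+j}(X)$ is injective. This covers $0$-cycles, by the Dold--Thom theorem, divisors \cite{friedlander}, and $1$-cycles on rationally connected varieties \cite{peters}. A conjecture of Suslin (see \cite{FHW}) predicts injectivity whenever
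\begin{equation}\label{eqsuslin}
\dim X\leq r+j+1.
\end{equation}
Outside this range the kernel can be infinite dimensional, as Hu shows \cite{hu} using products of a quintic threefold with elliptic curves and projective spaces. However, the product of an algebraic cycle with a degree $j$ homology class of a smooth projective variety has weight $-j$, so such products do not bear on Question \ref{qpure}.

We show that the answer is no, and that Lawson homology is in fact as mixed as the cohomology of open varieties.

\begin{theo}\label{theomain} Let $M$ be a smooth connected variety and let $j\geq1$. There exists a smooth projective variety $X$ of dimension $j+3$ such that the mixed Hodge structure $H^j(M)(j)$ is a subquotient of $L_1H_{j+2}(X)$.
\end{theo}

It follows that smoothness puts no restriction at all on the Hodge types, as soon as one leaves the range (\ref{eqsuslin}).

\begin{coro}\label{corotypes} Let $r,\,j,\,g\geq1$ and $n\geq r+j+2$. There exists a smooth projective variety $X$ of dimension $n$ such that every type in $\Delta_j$ appears in $L_rH_{2r+j}(X)$ with multiplicity at least $g$.
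\end{coro}
\begin{proof} Let $M_0$ be a curve of genus $g$ with $g+1$ punctures. Each of the types $(0,0)$, $(-1,0)$, $(0,-1)$ has multiplicity $g$ in $H^1(M_0)(1)$. Theorem \ref{theomain} applied to $M=M_0^j$ therefore gives a variety $X_1$ which settles the case $r=1$, $n=j+3$. The pull-back
$$L_1H_{j+2}(X_1)\rightarrow L_rH_{2r+j}(X_1\times\PP^{r-1})$$
is injective, because it becomes an isomorphism after restriction to $X_1\times\A^{r-1}$ (see \cite{FG}). Finally, the Lawson homology of a projective variety is a direct summand of that of its product with a projective space, which allows us to increase $n$.
\end{proof}

For $j=1$ the geometric content is the following. The example is described explicitly in Section \ref{seccomp}.

\begin{coro}\label{coroloop} There exist a smooth projective fourfold $X$ and a loop in $Z_1(X)$, no nonzero multiple of which is homotopic to a sum of loops coming from families of $1$-cycles with smooth base.
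\end{coro}

The same example gives an element of Bloch's group ${\rm CH}^3(X,1)$ which has infinite order in Lawson homology (Proposition \ref{prochow}).

The variety $X$ of Theorem \ref{theomain} is a product $Y\times K$, where $K$ is a quartic surface with an involution $\iota$, and $Y$ is the fiber product of a pencil on $K$ and a pencil on a $j$-dimensional variety. Our classes are supported on the union of the graphs of two maps $\pi,\,\iota\circ\pi:Y\rightarrow K$. In Section \ref{secweights} we give a criterion for a class supported on a singular subvariety to survive in the Lawson homology of $X$. Theorem \ref{theomain} is then proved in Section \ref{secproof} in two steps. We first realize $H^j(M)$ as a subquotient of the cohomology of the complement $U$ of a fiber in a suitable pencil (Proposition \ref{propencil}). We then embed $H^j(U)(j)$ in $L_1H_{j+2}(X)$ (Theorem \ref{theoinj}).

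The strategy of detecting a class on the very general member of a pencil through its cohomology class on the total space, using top degree holomorphic forms in the vanishing cohomology, is due to Griffiths \cite{griffiths} and was developed by Nori \cite{nori}. They treat algebraic cycles, that is, the case $j=0$. For $j=1$, our class is a difference of two graphs equipped with a rational function. Higher cycles of this shape go back to Beilinson \cite{beilinson}; see also Collino \cite{collino} for their study in families.

\section{Weights and coniveau in Lawson homology}\label{secweights}
Lawson homology extends to quasi-projective varieties. We will use the following properties, for which we refer to \cite{LF1}, \cite{FG}, and, for the Hodge theory, to \cite{FM}, \cite{LF2}, \cite{walker}.

\begin{enumerate}
\item[(L1)] One has $L_0H_k(X)=H_k^{\BM}(X)$. There are proper push-forwards, and pull-backs $L_rH_k\rightarrow L_{r+d}H_{k+2d}$ for flat maps of relative dimension $d$. For $Z\subset X$ closed, there is a natural exact sequence
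$$\cdots\rightarrow L_rH_{k+1}(X\setminus Z)\stackrel{\partial}{\rightarrow}L_rH_k(Z)\rightarrow L_rH_k(X)\rightarrow L_rH_k(X\setminus Z)\rightarrow\cdots$$
\item[(L2)] The groups $L_rH_k(X)$ are filtered colimits of mixed Hodge structures, and the maps in (L1) are morphisms.
\item[(L3)] The cycle class map $\cl:L_rH_k(X)\rightarrow H_k^{\BM}(X)(-r)$ is a morphism for these structures, and is compatible with the maps in (L1).
\end{enumerate}

We omit Tate twists when Hodge structures play no role. Let us first compare the two forms of Question \ref{qpure}.

\begin{prop}\label{prosmooth} For $X$ projective and $j\geq1$, the images of the maps (\ref{eqfamily}) with $\Sigma$ smooth generate $W_{-j}L_rH_{2r+j}(X)$.
\end{prop}
\begin{proof} If $\Sigma$ is smooth, $H_j(\Sigma)$ has weights $\leq-j$, which gives one inclusion. By strictness, $W_{-j}L_rH_{2r+j}(X)$ is generated by the images of the spaces $W_{-j}H_j(\Sigma)$ with $\Sigma$ projective. By \cite[8.2.5]{hodge3}, $W_{-j}H_j(\Sigma)$ is the image of the homology of a desingularization of $\Sigma$.
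\end{proof}

Let now $X$ be smooth projective connected of dimension $n\geq3$ and let $Z\subset X$ be a proper closed algebraic subset.

\begin{Defi} We denote by $N(X,Z)$ the largest sub-mixed Hodge structure $N\subset H^n(X\setminus Z)$ such that $F^nN_\C=0$.
\end{Defi}

It exists because $F^n$ is an exact functor on mixed Hodge structures.

\begin{lemm}\label{lekey} Let $z\in L_1H_{n-1}(Z)$ map to zero in $L_1H_{n-1}(X)$. Then there exists $e\in N(X,Z)$ such that
$$\cl(z)=\partial e\ \ {\rm in}\ \ H_{n-1}(Z)=H^{n+1}_Z(X).$$
\end{lemm}
\begin{proof} By (L1), we have $z=\partial y$ with $y\in L_1H_n(X\setminus Z)$. This group lies in an exact sequence between $L_1H_n(X)$ and $L_1H_{n-1}(Z)$. By Theorem \ref{theoFM} and (L2), its Hodge types $(p,q)$ thus satisfy $p\leq0$. By (L3), the image of
$$\cl:L_1H_n(X\setminus Z)\rightarrow H_n^{\BM}(X\setminus Z)(-1)=H^n(X\setminus Z)(n-1)$$
is a sub-mixed Hodge structure of $H^n(X\setminus Z)$ whose types satisfy $p\leq n-1$. Hence $e:=\cl(y)$ belongs to $N(X,Z)$.
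\end{proof}

We will apply this in families. Let $\mathcal{X}\rightarrow B$ be a smooth projective morphism with connected fibers of dimension $n$ over a smooth connected affine curve, and let $\mathcal{Z}\subset\mathcal{X}$ be a proper closed algebraic subset. After removing finitely many points from $B$, we have the following property, as one sees using a log resolution of the pair.

\medskip
(*) {\it The pair $(\mathcal{X},\mathcal{Z})$ is topologically locally trivial over $B$. On the local system with fibers $H^n(X_b\setminus Z_b)$, the weight filtration is flat and the Hodge filtration is given by holomorphic subbundles.}
\medskip

We write $\Pi=\pi_1(B,b)$. A property holds for very general $b$ if it holds outside a countable subset of $B$.

\begin{lemm}\label{legeneral} Assume (*). For very general $b$, the space $N(X_b,Z_b)$ is stable under $\Pi$.
\end{lemm}
\begin{proof} On the universal cover $\widetilde{B}$, we have a fixed vector space $E$ with a fixed filtration $W$, and a filtration $F_x$ depending holomorphically on $x\in\widetilde{B}$. Let $N\subset E$ be a rational subspace of dimension $k$, let $v$ generate $\bigwedge^kN$, and let $w$ be minimal such that $v\in W_w\bigwedge^kE$. Then $N$ is a sub-mixed Hodge structure at $x$ if and only if $w=2p$ is even and $v\in F^p_x\bigwedge^kE_\C$. Indeed, the condition is clearly necessary, and if it holds, $N$ is the kernel of the morphism of mixed Hodge structures
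$$\wedge v:E\rightarrow\textstyle(\bigwedge^{k+1}E)(p).$$
The condition is closed analytic, so it holds either everywhere or on a countable set. Suppose that it holds everywhere, and let $I$ be the image of $\wedge v$. The dimensions of $F_x^n\cap N_\C$ and $F_x^n\cap I_\C$ are upper semicontinuous, and by strictness their sum is constant. So both are constant.

There are only countably many rational subspaces of $E$. Hence, for very general $b$ and $x$ over $b$, the space $N=N(X_b,Z_b)$ is a sub-mixed Hodge structure with $F^n=0$ at every point of $\widetilde{B}$. Applying this to the other points over $b$, we find that each monodromy translate of $N$ has the same property at $x$. By maximality it is contained in $N$.
\end{proof}

A class $c\in H^{n+1}(\mathcal{X})$ which vanishes on the fibers has a Leray class
$$\ell(c)\in H^1(\Pi,H^n(X_b)).$$
To compute it, let $\widetilde{\mathcal{X}}=\mathcal{X}\times_B\widetilde{B}$, which is homotopy equivalent to $X_b$. The pull-back to $\widetilde{\mathcal{X}}$ of a singular cocycle representing $c$ is a coboundary $du$, and $\ell(c)$ is the class of the cocycle $\gamma\mapsto[\gamma u-u]$.

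\begin{prop}\label{procrit} Assume (*) and let $b\in B$ be very general. Let $\zeta\in H^{n+1}_{\mathcal{Z}}(\mathcal{X})$, with image $c\in H^{n+1}(\mathcal{X})$. Assume that $\zeta_{\mid X_b}=\cl(z)$, where $z\in L_1H_{n-1}(Z_b)$ maps to zero in $L_1H_{n-1}(X_b)$. Then $c$ vanishes on the fibers, and $\ell(c)$ is represented by a cocycle with values in a $\Pi$-stable sub-Hodge structure $N'\subset H^n(X_b)$ such that $(N')^{n,0}=0$.
\end{prop}
\begin{proof} Let $N'$ be the inverse image of $N(X_b,Z_b)$ in $H^n(X_b)$. It is a sub-Hodge structure, and it is $\Pi$-stable by Lemma \ref{legeneral}. A nonzero holomorphic $n$-form on $X_b$ has a nonzero class in $F^nH^n(X_b\setminus Z_b,\C)$, so $(N')^{n,0}=0$.

By Lemma \ref{lekey}, we have $\zeta_{\mid X_b}=\partial e$ with $e\in N(X_b,Z_b)$. In particular $c_{\mid X_b}=0$. Represent $\zeta$ by a singular cocycle $a$ on $\mathcal{X}$ vanishing on $\mathcal{X}\setminus\mathcal{Z}$, and let $\tilde{a}$, $\widetilde{\mathcal{Z}}$ be the pull-backs of $a$, $\mathcal{Z}$ to $\widetilde{\mathcal{X}}$. The pair $(\widetilde{\mathcal{X}},\widetilde{\mathcal{X}}\setminus\widetilde{\mathcal{Z}})$ is homotopy equivalent to $(X_b,X_b\setminus Z_b)$. The equality $\zeta_{\mid X_b}=\partial e$ therefore means that $\tilde{a}=du$ for a cochain $u$ whose restriction to $\widetilde{\mathcal{X}}\setminus\widetilde{\mathcal{Z}}$ is a cocycle representing $e$. The class $[\gamma u-u]\in H^n(X_b)$ then restricts to $\gamma e-e\in N(X_b,Z_b)$, so it belongs to $N'$.
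\end{proof}

\section{Proof of Theorem \ref{theomain}}\label{secproof}
\subsection{Admissible pencils}
Let $W$ be smooth projective connected of dimension $j\geq1$, and let $\phi:W\rightarrow\PP^1$ be a surjective morphism. We denote by $F$ the divisor $\phi^*(\infty)$, which may be singular and nonreduced, and we set $U:=W\setminus F$.

\begin{Defi}\label{defiadm} The pencil $(W,\phi)$ is admissible if

(a) the critical points of $\phi_{\mid U}$ are nondegenerate and have distinct critical values;

(b) there is a form $\Omega\in H^0(W,K_W(F))$ which vanishes at none of these critical points.
\end{Defi}

For example, $W=\PP^1$ with $\phi=u+u^{-1}$ is admissible, with $U=\C^*$ and $\Omega=du/u$.

\begin{prop}\label{propencil} Let $M$ be a smooth connected variety and $j\geq1$. There exists an admissible pencil of dimension $j$ such that $H^j(M)$ is a subquotient of $H^j(U)$.
\end{prop}
\begin{proof} By Jouanolou's device \cite{jouanolou}, there is an affine space bundle over $M$ whose total space is affine, and we can take it of dimension $\geq j$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[II.5.1]{GM}, its degree $j$ cohomology injects into that of a general linear section of dimension $j$, which is smooth and connected. We may thus assume that $M$ is affine of dimension $j$.

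Blowing up a projective closure of $M$ along centers at infinity, we get a smooth projective compactification $W_0$ whose boundary $D$ is a simple normal crossing divisor and is the support of an effective ample divisor $A$. We replace $A$ by a multiple, so that $K_{W_0}(A)$ is globally generated and the sections of $\mathcal{O}(A)$ realize arbitrary $1$-jets at any two distinct points. Let $a$ be a section with divisor $A$, and let $a'$ be a general section. Its divisor $G$ is smooth and transverse to all the strata of $D$. Let $R:=G\cap D$ and
$$W':=\{(w,[x:y])\in W_0\times\PP^1,\ \ ya'(w)=xa(w)\},\qquad \phi:=x/y.$$
The open set $U:=\{y\not=0\}$ is the disjoint union of $M$, on which $\phi=a'/a$, and of the closed subset $R\times\A^1$.

At a point of $R$, the differential of $a'-\mu a$ along the stratum of $D$ through this point is that of $a'$, so it is nonzero for every $\mu\in\C$. Hence $U$ is smooth and $\phi$ has no critical point on $R\times\A^1$. By the assumption on jets and generic smoothness, the critical points of $a'/a$ on $M$ are nondegenerate. For two given points of $M$, being critical with the same value imposes $2j+1$ independent conditions on $a'$. As pairs of points depend on $2j$ parameters, the critical values are distinct for general $a'$.

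Let $W\rightarrow W'$ be a projective desingularization which is an isomorphism over $U$. We have just checked (a). To check (b), note that at a singular point of $W'$ we have $y=a'=a=0$, and that $W'$ has there an equation $ya'=\prod z_i^{k_i}$, where $y$, $a'$ and the $z_i$ are part of a system of analytic coordinates. This is a normal toric singularity, hence a rational one, so sections of the dualizing sheaf of $W'$ are regular forms on $W$. Choose $s\in H^0(W_0,K_{W_0}(A))$ vanishing at no critical point, and let $\Omega:=s/a$. In the charts $y=1$ and $x=1$ respectively, we have
$${\rm Res}\,\frac{s\wedge dx}{a'-xa}=\pm\Omega,\qquad {\rm Res}\,\frac{s\wedge dy}{ya'-a}=\pm\frac{s}{a'}=\pm y\Omega.$$
Thus $\Omega\in H^0(W,K_W(F))$, which proves (b).

We finally show that $H^j(U)\rightarrow H^j(M)$ is surjective. By Poincar\'e duality and the localization sequence, this amounts to the injectivity of the top map in the commutative diagram
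$$\begin{matrix}
H^{\BM}_{j-1}(R\times\A^1)&\longrightarrow&H^{\BM}_{j-1}(U)\\
\downarrow&&\downarrow\\
H_{j-3}(R)&\longrightarrow&H_{j-3}(G).
\end{matrix}$$
The vertical maps are given by intersection with the fiber $\phi=0$, and the left one is an isomorphism. The kernel of the bottom map is a quotient of $H^{\BM}_{j-2}(G\setminus R)=H^j(G\setminus R)$. This group vanishes, since $G\setminus R$ is smooth and affine of dimension $j-1$.
\end{proof}

\subsection{Construction of the classes}\label{secconstr}
Let $K\subset\PP^3$ be the quartic surface $x_0^4=x_1^4+x_2^4+x_3^4$, and let $\iota$ be the involution changing the sign of $x_0$. Its fixed locus is the smooth plane section $C=\{x_0=0\}$. We set $K^0:=K\setminus C$. Let $\omega$ be a nowhere vanishing holomorphic $2$-form on $K$. Since $\iota$ is a reflection near $C$, we have $\iota^*\omega=-\omega$.

Let $T\subset H^2(K)$ be the transcendental part, that is, the smallest sub-Hodge structure whose complexification contains $\omega$. As $h^{2,0}(K)=1$, it is irreducible. Consequently $\iota^*=-1$ on $T$. Furthermore $T$ injects into $H^2(K^0)$, because the kernel of $H^2(K)\rightarrow H^2(K^0)$ is spanned by $[C]$.

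A general pencil of plane sections containing $C$ is a Lefschetz pencil. We denote it by
$$t:S\rightarrow\PP^1,$$
where $S$ is the blow-up of $K$ at four points of $C$, and the fiber $S_\infty$ is the proper transform of $C$. Thus $t$ is smooth along $S_\infty$, and its critical points lie in $K^0\subset S$.

Let $(W,\phi)$ be an admissible pencil of dimension $j$. After multiplying $\phi$ by a general constant, we may and do assume that the numbers $t(p)-\phi(p')$ are pairwise distinct, where $p$ and $p'$ run through the critical points of $t$ and $\phi_{\mid U}$. Let $\A^1$ act on $\PP^1$ by translations, and define
$$\mathcal{Y}:=\{(s,w,\lambda)\in S\times W\times\A^1,\ \ t(s)=\phi(w)+\lambda\},$$
with its natural morphisms
$$f:\mathcal{Y}\rightarrow\A^1,\qquad q:\mathcal{Y}\rightarrow W,\qquad\pi:\mathcal{Y}\rightarrow K.$$
The morphism $(q,f)$ is a base change of $t$. It is therefore flat with connected one-dimensional fibers, and it is smooth along $q^{-1}(F)$. On the other hand $q^{-1}(U)=(S\setminus S_\infty)\times U$, where $f=t-\phi$. It follows that $\mathcal{Y}$ is smooth, that $f$ is projective with connected fibers $Y_\lambda$ of dimension
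$$m:=j+1,$$
and that each singular fiber has a single singular point, which is an ordinary double point. Note also that
\begin{equation}\label{eqproduct}
\mathcal{Y}^0:=\pi^{-1}(K^0)=K^0\times U.
\end{equation}

Let $\mathcal{X}:=\mathcal{Y}\times K$, with the involution $\sigma=(Id,\iota)$. Its fibers $X_\lambda=Y_\lambda\times K$ over $\A^1$ have dimension $n:=j+3$. Let $\mathcal{Z}\subset\mathcal{X}$ be the union of the graphs of $\pi$ and $\iota\circ\pi$. The involution $\sigma$ exchanges these graphs and acts as the identity on their intersection. The complement of this intersection in $\mathcal{Z}$ consists of two copies of $\mathcal{Y}^0$. The same description holds for the fibers $Z_\lambda$, with $Y^0_\lambda:=Y_\lambda\cap\mathcal{Y}^0$.

Let us denote $\sigma$-anti-invariant parts by a superscript $-$. The localization sequence shows that restriction to the first copy of $Y_\lambda^0$ is an isomorphism
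\begin{equation}\label{eqanti}
L_1H_{j+2}(Z_\lambda)^-\cong L_1H_{j+2}(Y^0_\lambda).
\end{equation}
For $h\in H^j(U)(j)=L_0H_j(U)$, let $z_\lambda(h)\in L_1H_{j+2}(Z_\lambda)^-$ be the class corresponding under (\ref{eqanti}) to the pull-back of $h$ by the flat map $q:Y_\lambda^0\rightarrow U$. Pushing it forward to $X_\lambda$, we get a map
$$\Psi_\lambda:H^j(U)(j)\rightarrow L_1H_{j+2}(X_\lambda),$$
which by (L2) is a morphism of mixed Hodge structures.

\begin{theo}\label{theoinj} For very general $\lambda$, the morphism $\Psi_\lambda$ is injective.
\end{theo}

We prepare for the proof by performing the same construction in the cohomology of the total space. By Poincar\'e duality and localization in Borel--Moore homology, we have
$$H^{n+1}_{\mathcal{Z}}(\mathcal{X})^-\cong H^{n-3}(\mathcal{Y}^0)=H^j(\mathcal{Y}^0).$$
Let $\zeta(h)$ be the class corresponding to $q^*h$, and let $c(h)\in H^{n+1}(\mathcal{Y}\times K)$ be its image. If $Y_\lambda$ is smooth, then
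\begin{equation}\label{eqrestr}
\zeta(h)_{\mid X_\lambda}=\cl(z_\lambda(h)),
\end{equation}
because both sides are anti-invariant and correspond to $q^*h\in H^j(Y_\lambda^0)$. For $\beta\in T$, we set
$$c(h)^*\beta:={\rm pr}_{1*}(c(h)\cup{\rm pr}_2^*\beta)\in H^{m+1}(\mathcal{Y}).$$

\begin{lemm}\label{lekunneth} If $h\not=0$ and $\beta\not=0$, then $c(h)^*\beta\not=0$.
\end{lemm}
\begin{proof} Over $\mathcal{Y}^0$, the class $c(h)$ is the difference of the Gysin images of $q^*h$ under the two graph embeddings. Hence
$$(c(h)^*\beta)_{\mid\mathcal{Y}^0}=q^*h\cup(\pi^*\beta-\pi^*\iota^*\beta)=2\,q^*h\cup\pi^*\beta.$$
This is nonzero by (\ref{eqproduct}) and the K\"unneth formula, since $\beta_{\mid K^0}\not=0$.
\end{proof}

\subsection{Vanishing cycles and holomorphic forms}
Let $i:B\hookrightarrow\A^1$ be a dense Zariski open set over which $f$ is smooth and $(\mathcal{X},\mathcal{Z})$ satisfies (*). Let $\lambda\in B$ and $\Pi=\pi_1(B,\lambda)$. The group $\Pi$ is generated by loops around the points of $\A^1\setminus B$. Each of them acts on $H:=H^m(Y_\lambda)$ either trivially or by a Picard--Lefschetz transformation
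$$x\mapsto x\pm\langle x,\delta\rangle\delta,$$
where $\delta$ is the vanishing cycle of a singular fiber. The $\Pi$-module $H$ is semisimple \cite[4.2.6]{hodge2}. We write $H=H^\Pi\oplus V$, where $V$ is the sum of the nontrivial irreducible submodules.

\begin{lemm}\label{leperiod} Let $\lambda_0$ be a critical value of $f$. For $\epsilon>0$ small, there is a holomorphic $m$-form on $Y_{\lambda_0+\epsilon}$ with nonzero integral over the vanishing cycle. In particular, all the vanishing cycles are nonzero in $H$.
\end{lemm}
\begin{proof} For $\mu\in B$, the rational function $t-\phi-\mu$ on $S\times W$ has divisor
$$Y_\mu-S_\infty\times W-S\times F.$$
Let $\Omega$ be as in Definition \ref{defiadm}. Its poles are bounded by $F$, so the only pole of the form $\omega\wedge\Omega/(t-\phi-\mu)$ is a simple pole along $Y_\mu$. Its residue $\Theta_\mu$ is a holomorphic $m$-form on $Y_\mu$.

The form $\omega\wedge\Omega$ does not vanish at the double point of $Y_{\lambda_0}$. In Morse coordinates centered at this point, we thus have
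$$t-\phi=\lambda_0+\sum_{k=0}^mz_k^2,\qquad\omega\wedge\Omega=g(z)\,dz_0\wedge\ldots\wedge dz_m,\qquad g(0)\not=0.$$
The vanishing cycle in $Y_{\lambda_0+\epsilon}$ is the real sphere of radius $\sqrt{\epsilon}$. By rescaling, the integral of $\Theta_{\lambda_0+\epsilon}$ over it is $\pm\epsilon^{(m-1)/2}(\kappa g(0)+o(1))$, where $\kappa$ is half the volume of the unit sphere.
\end{proof}

\begin{lemm}\label{lelevel} Every nonzero $\Pi$-stable sub-Hodge structure $P\subset V\otimes T$ satisfies $P^{n,0}\not=0$.
\end{lemm}
\begin{proof} Let $V'$ be an irreducible submodule of $V_\C$. Some Picard--Lefschetz transformation acts nontrivially on $V'$, so $V'$ contains the corresponding vanishing cycle $\delta$. It is spanned by the orbit of $\delta$, hence is defined over $\Q$. Any submodule isomorphic to $V'$ also contains $\delta$, hence equals $V'$. Therefore
$$V=\bigoplus_kV_k,$$
where the $V_k$ are absolutely irreducible, pairwise nonisomorphic, and each contains a vanishing cycle.

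By the theorem of the fixed part \cite[4.1]{hodge2}, the algebra ${\rm End}_\Pi(H)$ is a sub-Hodge structure of ${\rm End}(H)$. The circle group defining its Hodge decomposition acts by algebra automorphisms. Being connected, it fixes the central idempotents. Thus the isotypic components $H^\Pi$ and $V_k$ are sub-Hodge structures. This holds at every point of $B$, so they are subvariations, with constant Hodge numbers. Lemma \ref{leperiod} then gives $V_k^{m,0}\not=0$ for all $k$.

As $\Pi$ acts trivially on $T$, we have $P=\bigoplus_kV_k\otimes T_k$ for some subspaces $T_k\subset T$. Each $V_k\otimes T_k=P\cap(V_k\otimes T)$ is a sub-Hodge structure, and contracting with $V_k^*$ shows that $T_k$ is one too. Since $T$ is irreducible and $P\not=0$, we have $T_k=T$ for some $k$. Then $P^{n,0}$ contains $V_k^{m,0}\otimes\omega$.
\end{proof}

\begin{lemm}\label{leleray} Let $\alpha\in H^{m+1}(\mathcal{Y})$ vanish on $Y_\lambda$. If the component in $H^1(\Pi,V)$ of the Leray class of $\alpha_{\mid f^{-1}(B)}$ is zero, then $\alpha=0$.
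\end{lemm}
\begin{proof} For a critical value $\lambda_0$ with vanishing cycle $\delta$, we have the exact sequence
$$0\rightarrow H^m(Y_{\lambda_0})\rightarrow H\stackrel{\langle\cdot,\delta\rangle}{\longrightarrow}\Q\rightarrow H^{m+1}(Y_{\lambda_0})\rightarrow H^{m+1}(Y_\lambda)\rightarrow0.$$
By Lemma \ref{leperiod}, $\delta\not=0$. Hence $R^{m+1}f_*\Q$ is constant on $\A^1$, and $R^mf_*\Q=i_*H$, where we view $\Pi$-modules as local systems on $B$. The sheaf $R^{m-1}f_*\Q$ is constant as well. The Leray spectral sequence thus identifies the kernel of $H^{m+1}(\mathcal{Y})\rightarrow H^{m+1}(Y_\lambda)$ with
$$H^1(\A^1,i_*H)=H^1(\A^1,i_*V).$$
By the Leray spectral sequence of $i$, the last group injects into $H^1(B,V)=H^1(\Pi,V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoinj}] Let $\lambda\in B$ be very general and assume that $\Psi_\lambda(h)=0$. By (\ref{eqrestr}), and since $j+2=n-1$, Proposition \ref{procrit} applies to the restriction of $\zeta(h)$ over $B$. So $c(h)$ vanishes on $X_\lambda$, and its Leray class is represented by a cocycle with values in a $\Pi$-stable sub-Hodge structure $N'\subset H^n(X_\lambda)$ with $(N')^{n,0}=0$. The projection
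$$H^n(Y_\lambda\times K)\rightarrow H\otimes H^2(K)\rightarrow V\otimes T$$
is a $\Pi$-equivariant morphism of Hodge structures. By Lemma \ref{lelevel}, it annihilates $N'$. It follows that, for every $\beta\in T$, the class $c(h)^*\beta$ satisfies the assumptions of Lemma \ref{leleray}, hence is zero. Lemma \ref{lekunneth} gives $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}] Choose $(W,\phi)$ as in Proposition \ref{propencil} and let $X=X_\lambda$ with $\lambda$ very general. Then $X$ is smooth projective of dimension $j+3$. The mixed Hodge structure $H^j(M)(j)$ is a subquotient of $H^j(U)(j)$, which embeds in $L_1H_{j+2}(X)$ by Theorem \ref{theoinj}.
\end{proof}

\section{Further consequences and questions}\label{seccomp}
Let us spell out the construction for $W=\PP^1$ and $\phi=\rho(u+u^{-1})$, with $\rho$ a general constant. For very general $\lambda$, the surface
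$$Y=\{(s,u)\in S\times\PP^1,\ \ t(s)=\rho(u+u^{-1})+\lambda\}$$
is a double cover of $S$ branched along two smooth fibers of $t$. Let $C_u\subset Y$ be the fiber over $u\in\PP^1$. On the fourfold $X=Y\times K$ we have the two families of curves
$$C'_u=(Id,\pi)(C_u),\qquad C''_u=(Id,\iota\circ\pi)(C_u).$$
They agree for $u=0$ and $u=\infty$, since $\pi(C_0)=\pi(C_\infty)=C$. Hence
\begin{equation}\label{eqloop}
u\mapsto C'_u-C''_u,\qquad u\in[0,\infty],
\end{equation}
is a loop in $Z_1(X)$ based at $0$.

\begin{proof}[Proof of Corollary \ref{coroloop}] The class of the loop (\ref{eqloop}) is $\Psi_\lambda(h)$, where $h$ is the class of the half-line $(0,\infty)$ in $H_1^{\BM}(\C^*)=\Q(0)$. By Theorem \ref{theoinj}, it spans a copy of $\Q(0)$ in $L_1H_3(X)$, so it does not belong to $W_{-1}$. We conclude by Proposition \ref{prosmooth}.
\end{proof}

In terms of Chow varieties, the two families define a map to $\mathcal{C}_1(X)$ from the curve $\Sigma$ made of two lines meeting in two points. Adding a fixed effective $1$-cycle $E$ to all the members of this family does not change the map (\ref{eqfamily}). Thus, {\it whatever the choice of $E$}, the image of the generator of $H_1(\Sigma)$ in $H_1(\mathcal{C}_1(X))$ does not come from a desingularization of $\mathcal{C}_1(X)$.

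There are natural maps from Bloch's higher Chow groups to Lawson homology, compatible with proper push-forward and flat pull-back (see \cite{FG}, \cite{FHW}). For a smooth projective fourfold, the composite
$${\rm CH}^3(X,1)\rightarrow L_1H_3(X)\rightarrow H_3(X)$$
vanishes for weight reasons. The following statement is thus an analogue for higher cycles of Griffiths' theorem that homological and algebraic equivalence differ.

\begin{prop}\label{prochow} For the fourfold $X$ above, the map ${\rm CH}^3(X,1)\rightarrow L_1H_3(X)$ is nonzero.
\end{prop}
\begin{proof} Let $\Gamma',\,\Gamma''\cong Y$ be the graphs of $\pi$ and $\iota\circ\pi$, and let $Z=\Gamma'\cup\Gamma''$. The function $u$ has the same divisor on both, so $\xi=(\Gamma',u)-(\Gamma'',u)$ is a higher cycle on $Z$. Its image in $L_1H_3(Z)$ is anti-invariant. Under (\ref{eqanti}), it corresponds to the pull-back of the class of the unit $u$ in $H^1(\C^*)=H_1^{\BM}(\C^*)$, which is $\pm h$. The image of $\xi$ in $L_1H_3(X)$ is therefore $\pm\Psi_\lambda(h)\not=0$.
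\end{proof}

For $r,\,j\geq1$, Corollary \ref{corotypes} answers Question \ref{qpure} in the negative in every dimension outside the range (\ref{eqsuslin}). Within this range purity would follow from Suslin's conjecture, and we prove nothing new. The first case is the following.

\begin{question} Is $L_1H_3(X)$ pure of weight $-1$ for every smooth projective threefold $X$?
\end{question}

Our examples give weight $0$ parts of arbitrarily large dimension, but the variety changes with the required dimension.

\begin{question} Is there a smooth projective fourfold $X$ for which ${\rm Gr}^W_0L_1H_3(X)$ is infinite dimensional?
\end{question}

\end{document}
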